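\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\rr{{\bf R}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title{On surgery curves for Alexander polynomial one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is slice if one of its Seifert surfaces contains a set of surgery curves that is a slice link. The stable Kauffman conjecture asserts the converse. In the topological category, the natural candidates for counterexamples are the knots sliced by Freedman's surgery theory, such as untwisted Whitehead doubles. We prove the topological conjecture for every knot with Alexander polynomial one, and for every knot satisfying the slicing criterion of Friedl and Teichner. In fact, the slice disks of Freedman and of Friedl-Teichner are themselves obtained by ambient surgery along slice links. The proof depends on a refinement of the sphere embedding theorem that keeps control of a handle decomposition.
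\end{abstract}

\maketitle

\section{Introduction.}

Levine~\cite{levine} sliced high-dimensional algebraically slice knots by performing ambient surgery on Seifert manifolds. For a knot $K \subset S^3$ with a genus $g$ Seifert surface $F$, his method begins with a {\it set of surgery curves}, also called a {\it derivative}. This is a $g$--component link $L \subset F$, with $F \setminus L$ connected, on which the Seifert form vanishes. If $L$ is a slice link, then surgery on $F$ along the slice disks produces a slice disk for $K$.

Kauffman~\cite{Ka} conjectured that every genus one Seifert surface of a smoothly slice knot carries a slice surgery curve. Gilmer and Livingston~\cite{GL} showed that the Casson-Gordon constraints on such a curve do not force it to be algebraically slice, and Cochran and Davis~\cite{CD} then found counterexamples. Since one is free to change the Seifert surface, Cochran and Davis proposed the following replacement~\cite[Conjecture 7.2]{CD}.

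\begin{conj}[Stable Kauffman conjecture]\label{conj}
Every slice knot has a Seifert surface containing a set of surgery curves that is a slice link.
\end{conj}

Park and Powell~\cite{PP} ask this in both the smooth and the topological locally flat category. It holds for ribbon knots, which have unlinks as surgery curves~\cite{CD}. Miller and Zupan~\cite{MZ} proved that a knot which is handle-ribbon in a homotopy ball has surgery curves forming an R-link, and R-links are topologically slice. Both results start from a smooth disk whose exterior has no 3--handles.

The topological version appears to be in greater danger. Indeed, the introduction of~\cite{GL} points to Freedman's work as a source of knots for which ambient surgery fails. The untwisted Whitehead double $Wh(J)$ of any knot $J$ is topologically slice~\cite{freedman, FQ}, although both surgery curves on its standard genus one surface have the knot type of $J$. We show that this failure disappears when tubes are added to the surface.

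\begin{theorem}\label{mainthm}
Let $K$ be a knot with $\Delta_K(t) = 1$. Every Seifert surface for $K$ can be stabilized so that it contains a set of surgery curves that is a topologically slice link.
\end{theorem}

For instance, the positive double of the right-handed trefoil has topologically slice surgery curves. It has no smoothly slice ones, even in a homotopy ball, since its $\tau$ invariant is nonzero~\cite{hedden}.

Theorem~\ref{mainthm} follows from a statement about disks. A slice disk $D$ for $K$ is {\it homotopy ribbon} if $\pi_1(S^3 \setminus K) \to \pi_1(B^4 \setminus D)$ is onto. Freedman's disks are the homotopy ribbon disks with group $\zz$. Friedl and Teichner~\cite{FT} constructed homotopy ribbon disks for the other solvable ribbon group, $BS(1,2) = \zz[\frac12] \rtimes \zz$.

\begin{theorem}\label{diskthm}
Let $D \subset B^4$ be a locally flat homotopy ribbon disk for $K$ with group $\zz$ or $BS(1,2)$. Every Seifert surface for $K$ has a stabilization $F$ such that $F \cup D$ bounds a locally flat $3$--dimensional handlebody in $B^4$. Thus $D$ is obtained from $F$ by ambient surgery along slice disks for a set of surgery curves.
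\end{theorem}

This should be compared with the proof of Freedman's theorem by Garoufalidis and Teichner~\cite{GT}. They surger a Seifert surface after pushing it into $B^4$. Their surgery disks are allowed to enter the collar through which the surface was pushed, and the boundary curves need not form a slice link.

The exterior of $D$ may be nonsmoothable, and so may have no handle decomposition. We confine the nonsmooth part to a region that lifts to the universal cover, and build the rest without 3--handles.

\begin{definition}\label{basaldef}
A compact polyhedron $P$ in the interior of a compact smooth $4$--manifold $V$ is {\em basal} if $V$ is obtained from a regular neighborhood of $P$ by attaching handles of index at most two.
\end{definition}

A subset of $V$ is {\it $\pi_1$--null} if every loop in it is null-homotopic in $V$. A group is {\it PTFA} if it has a finite normal series with torsion-free abelian quotients. We write $\lambda$ for intersection numbers in $\zz[\pi_1(V)]$.

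\begin{theorem}\label{embedthm}
Let $V$ be a compact, connected, smooth, spin $4$--manifold with PTFA fundamental group. Let $A_1, \ldots, A_k, B_1, \ldots, B_k$ be framed, generically immersed spheres whose union is basal, with
$$\lambda(A_i,B_j) = \delta_{ij}, \qquad \lambda(A_i,A_j) = \lambda(B_i,B_j) = 0.$$
Then there is a smooth compact $4$--dimensional submanifold $N$ in the interior of $V$ such that:
\begin{enumerate}
\item $N$ is $\pi_1$--null;
\item $V$ is obtained from $N$ by attaching handles of index at most two;
\item the interior of $N$ contains disjoint, locally flat, framed spheres $A_i'$, homotopic in $V$ to the $A_i$, which have geometrically dual immersed spheres in $V$.
\end{enumerate}
\end{theorem}

The sphere embedding theorem~\cite{FQ, PRT} gives (3) together with either (1) or (2). The point is to have all three. The geometric moves we use are those of Casson and of Freedman and Quinn, and the strategy of Section~\ref{seclabels} is that of~\cite[Sections 2.7 and 2.9]{FQ}. However, two steps of the usual proof give no control over 3--handles. One is the choice of arbitrary Whitney and accessory disks. We instead produce these from cores of 2--handles, by handle slides in the spirit of Stallings~\cite{stallings}. The other is the summing of caps with spheres made from the same caps, which amounts to sliding a handle over itself. We arrange the construction so that this never occurs.

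We do not prove Conjecture~\ref{conj} for all topologically slice knots, and we obtain nothing on its smooth version. In particular, the constructions of~\cite{CFT, ChP} are not covered in general. Our method requires disk embedding for the group of the slice disk, and a recent preprint~\cite{openai} announces that this fails for groups containing nonabelian free subgroups.

In Section~\ref{secproofs}, we deduce Theorems~\ref{mainthm} and~\ref{diskthm} from Theorem~\ref{embedthm}. Section~\ref{secbasal} describes operations that preserve basal polyhedra. In Section~\ref{secgropes} we use them to construct capped gropes, and in Section~\ref{seclabels} we make these gropes $\pi_1$--null. Theorem~\ref{embedthm} is proved in Section~\ref{secembed}.

\section{Proofs of Theorems~\ref{mainthm} and~\ref{diskthm}}\label{secproofs}

Let $D$ be as in Theorem~\ref{diskthm}, let $W$ be its exterior, and let $\pi = \pi_1(W)$. The boundary $M$ of $W$ is 0--surgery on $K$. The group $\pi$ is PTFA and has trivial Whitehead group~\cite{waldhausen}. Its standard presentation $\langle y \,|\, s\rangle$, which is $\langle t \,|\ \rangle$ or $\langle t, a \,|\, tat^{-1}a^{-2}\rangle$, is aspherical. We use two results of Conway and Powell~\cite[Lemma 2.1 and Theorem 1.4]{CoP}.
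\begin{itemize}
\item $W$ is aspherical.
\item Let $D'$ be another homotopy ribbon disk for $K$, with exterior $W'$. If there is an isomorphism $\pi_1(W') \cong \pi$ commuting with the maps from $\pi_1(M)$, then $D'$ is ambient isotopic to $D$ rel boundary.
\end{itemize}

\begin{lemma}\label{startlemma}
For some $k$, the manifold $V = W \# k(S^2 \times S^2)$ has a smooth structure in which it contains $2k$ spheres satisfying the hypotheses of Theorem~\ref{embedthm}.
\end{lemma}

\begin{proof}
We increase $k$ as needed. Since $W \subset B^4$, it is spin and has trivial Kirby-Siebenmann invariant. Hence $V$ is spin, and is smoothable for large $k$~\cite[Section 8.6]{FQ}.

Choose a handle decomposition of $V$ relative to $M$ with no 0--handles. Since $\pi_1(M) \to \pi$ is onto, the core of each 1--handle can be closed up by an arc in $M$ to give a null-homotopic circle. Surgery on this circle, suitably framed, adds a summand $S^2 \times S^2$ and replaces the 1--handle with a 2--handle. Do this for all the 1--handles and turn the decomposition over. Now $V$ has one 0--handle and no handles of index greater than two.

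Let $x_i$ be the generators given by the 1--handles. Introduce cancelling pairs of 1-- and 2--handles whose 1--handles represent the standard generators $y$, and write $x_i = v_i(y)$ in $\pi$. Further summands $S^2 \times S^2$ supply 2--handles with trivial relators. Slide these over the others until they carry the relators $s$ and $x_iv_i(y)^{-1}$. This is an aspherical presentation of $\pi$. Every other relator is a consequence of these, so after more slides each remaining 2--handle is attached along a curve that is null-homotopic in the union $U$ of the 0-- and 1--handles. The remaining handles therefore determine a basis of the free $\zz[\pi]$--module $\pi_2(V)$.

Since $\pi_2(W) = 0$, this module also has a hyperbolic basis. After increasing $k$, the change of basis is a product of elementary matrices and diagonal matrices with entries in $\pm\pi$. These are realized by slides among the remaining handles and by changes of basing and orientation. So we may assume that the handles give the hyperbolic basis.

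Their attaching link is homotopic in $\partial U$ to an unlink. Complete their cores to immersed spheres, using the trace of this homotopy in a collar and disks bounded by the unlink. The normal Euler numbers are even, and we make them zero by including local kinks. By Lemma~\ref{collarlemma} below, the union of these spheres with a smaller copy of $U$ is basal. As $U$ collapses to a graph, the union of the spheres is basal by Lemma~\ref{pllemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diskthm}]
Apply Theorem~\ref{embedthm} to $V$, and let $W'$ be the result of surgery on the $A_i'$. The geometric duals show that $\pi_1(W') = \pi$, compatibly with the map from $\pi_1(M)$. Since $H_1(W',M) = 0$ and $\chi(W') = 0$, the manifold $W'$ is a homology circle. Let $K^* \subset M$ be the core of the surgery solid torus. Attaching a 2--handle along $K^*$ gives a contractible manifold with boundary $S^3$, which is $B^4$ by~\cite{freedman}. The cocore is a homotopy ribbon disk for $K$, and it is isotopic to $D$ by the result of Conway and Powell. Thus we may regard $W'$ as the exterior of $D$. Note that it contains $V \setminus N$.

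Since $N$ is $\pi_1$--null, the generator of $H^1(V)$ is represented by a cellular cocycle of the pair $(V,N)$. For each 1--handle attached to $N$, take as many parallel cooriented copies of its cocore $B^3$ as the cocycle prescribes. The attaching circle of each 2--handle meets these balls algebraically zero times. Pair points of opposite sign by disjoint arcs in the core of the handle, and add the products of these arcs with the cocore. There are no further handles, so the result is a properly embedded, cooriented 3--manifold $R \subset V \setminus N$, dual to the generator. It is built from balls and 1--handles, and so each component is a handlebody.

The surface $\partial R$ meets $K^*$ algebraically once. If it does so in more than one point, add a tube to $\partial R$ along an arc of $K^*$ joining adjacent points of opposite sign. Placing the trace of this surgery in a collar of $M$ attaches a 1--handle to $R$. Hence we may assume that $\partial R$ meets the surgery solid torus in a single meridian disk $E$. Let $H$ be the component of $R$ containing $E$. Then $E$ is a parallel copy of $D$, and the rest of $\partial H$ is a Seifert surface $F$ for $K$. Extending $H$ by the product region between $E$ and $D$ gives a handlebody bounded by $F \cup D$.

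Adding a tube to $F$ again attaches a 1--handle to $H$. Since any two Seifert surfaces have a common stabilization, $F$ can be taken to be a stabilization of any given one.

Finally, choose disjoint meridian disks that cut $H$ into a ball, with boundaries in $F$. They are slice disks for a link $L \subset F$ with connected complement. Their push-offs in the normal direction to $H$ miss $H$, so the Seifert form vanishes on $L$. Surgery on $F$ along them gives a disk that cobounds a ball with $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By~\cite[Theorem 11.7B]{FQ}, $K$ bounds a locally flat disk with group $\zz$. Such a disk is homotopy ribbon, so Theorem~\ref{diskthm} applies.
\end{proof}

\section{Operations that preserve basal polyhedra}\label{secbasal}

From now on $V$ is as in Theorem~\ref{embedthm} and $\pi = \pi_1(V)$. We pass freely between the smooth and PL categories, and write $\searrow$ for a collapse.

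\begin{lemma}\label{pllemma}
Let $P' \subset P$ be compact polyhedra in the interior of $V$.
\begin{enumerate}
\item If $P \searrow P'$, then $P$ is basal if and only if $P'$ is.
\item If $P$ is basal and $\dim(P \setminus P') \le 2$, then $P'$ is basal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a regular neighborhood of $P$ is also one of $P'$. In (2), the second derived neighborhood of $P$ is obtained from that of $P'$ by attaching an $i$--handle for each $i$--simplex of $P$ not in $P'$. See~\cite[Chapters 3 and 6]{RS}.
\end{proof}

\subsection{Notation}
We follow~\cite{FQ, DET} for Whitney disks, capped gropes and their framings.

\begin{itemize}
\item A {\it configuration} is a finite union of generically immersed compact surfaces. Each is closed, or is attached along its boundary to a curve on earlier ones, which it leaves in a normal direction. A {\it sheet} is a small piece of one of the surfaces.

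\item An {\it accessory circle} is a loop that passes through just one double point and changes sheets there.

\item Capped gropes are framed and, unless stated otherwise, disk-like. The {\it height} is the number of surface stages; height zero means a disk. Stages of genus zero are allowed. The standard model lies in $\rr^3 \times 0 \subset \rr^3 \times \rr$, and its neighborhood is mapped into $V$.

\item A family of capped gropes is {\it proper} if the bodies are disjointly embedded and the interiors of caps meet only caps.

\item Suppose that lifts to the universal cover of $V$ have been chosen. A double point of sheets $X$ and $X'$ has {\it label} $\ell(X,X') = g \in \pi$ if $\widetilde X$ meets $g\widetilde X'$ above it. Thus $\ell(X',X) = g^{-1}$.
\end{itemize}

\subsection{Four moves}
Each of the following standard moves changes a configuration $P$ across a 3--dimensional polyhedron $C$. We always take $C$ thin in comparison with everything constructed earlier.

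\vskip.05in
\noindent{\bf (M1) Sliding and pushing down.} Let a sheet $X$ meet a surface $S$ at $p$. Let $\alpha$ be an arc in $S$ starting at $p$, which avoids the other double points and the curves along which surfaces are attached to $S$. Let $C = D^2 \times \alpha$ be the normal disk bundle, with $D^2 \times p \subset X$. Replace $D^2 \times p$ with the rest of $\partial C$. If $\alpha$ ends in the interior of $S$, this {\it slides} the intersection point. If $\alpha$ runs to $\partial S$ and is prolonged slightly, this {\it pushes $X$ down}: the point $p$ is replaced with two intersections between $X$ and the surface to which $S$ is attached.

\vskip.05in
\noindent{\bf (M2) Tubing.} Let a surface $S$ of $P$ be attached along a Whitney circle $\alpha \cup \beta$. Let $C = D^2 \times \beta$ be the normal disk bundle of the sheet containing $\beta$. Replace the disks $D^2 \times \partial\beta$ in the other sheet with $S^1 \times \beta$, and trim the strip $S \cap C$ from $S$.

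\vskip.05in
\noindent{\bf (M3) Whitney move or surgery.} Let $c$ be a disk of $P$ which is an embedded, framed Whitney disk or cap, and whose interior meets nothing else. Perform the Whitney move or the surgery across a thickening $C$ of $c$. Discard $c$, and the dual cap if there is one.

\vskip.05in
\noindent{\bf (M4) Summing.} Let $T$ be one of the three objects below, meeting a surface $S$ at the indicated point $q$. Slide a sheet $X$ that meets $S$ until it contains a small disk $d \subset T$ about $q$. Then replace $d$ with the rest of $T$.
\begin{itemize}
\item[(a)] Let $B_i \subset P$ be a framed sphere that meets $S$ and has nothing attached to it, with $X \not\subset B_i$. Take $C = B_i \times [0,1]$, and let $T = B_i \times 1$ be a parallel copy. The point $q$ lies next to a point of $B_i \cap S$.

\item[(b)] Let $G_+$ and $G_-$ be capped gropes, possibly single caps, attached to a dual pair of curves on a surface, with $X \not\subset G_+$. Extend $G_+$ through that surface by a short annulus to obtain $\widehat G$. Take $C = \widehat G \times [-1,1]$, using the fourth coordinate of the model, and $T = \widehat G \times \{\pm 1\} \cup \partial \widehat G \times [-1,1]$. This is the {\it transverse grope}. Its annulus meets the bottom surface $S$ of $G_-$ in the point $q$.

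\item[(c)] Let $S$ be attached along a Whitney or accessory circle through a double point $p$. A small 3--sphere about $p$ meets the two sheets in a Hopf link, and meets $S$ in an arc joining its components. Let $T$ be the Clifford torus, which crosses this arc at $q$, capped by two meridian disks that miss the arc. Let $C$ be the cone on $T$ from $p$.
\end{itemize}

All of these moves preserve framings.

\begin{lemma}\label{movelemma}
If $P$ is basal and $P'$ is obtained from it by one of these moves, then $P'$ is basal.
\end{lemma}

\begin{proof}
In (M4) we may assume that the slide has been made. By Lemma~\ref{pllemma}, it is enough to show that $P \cup C$ collapses to $P$, and also to a 2--dimensional polyhedron containing $P'$.

In (M1), (M2) and (M3), $C$ is a 3--cell that collapses to $C \cap P$. For (M1), this intersection consists of $D^2 \times p$, the arc $\alpha \cap S$ and, when pushing down, a diameter of one normal disk. For (M2), it consists of the two end disks and the strip. For (M3), it consists of $c$ and the strip or annulus being replaced.

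In (M4a) and (M4b), $C$ is the product of a 2--complex with an interval. It is embedded, except that two squares are identified over each double point of the 2--complex. Other sheets cross it in vertical segments. Collapse $C$ vertically to level zero, leaving the squares, the segments, and the union of the intervals that meet $d$. Each of these collapses into its intersection with $P$ and level zero. In (b), the short annulus then collapses to its intersection with $P$. In (M4c), $C$ collapses to the cone on $d$ and on the two points where the caps meet the Hopf link. The cone on $d$ collapses to the union of $d$ and the segment $pq \subset S$. Thus $P \cup C \searrow P$ in every case.

For the second collapse, cut $C$ along $P'$, along the squares, and along the annuli or cones where the part over one stage is attached to the part over another. The pieces are connected 3--manifolds. Once a piece has a free 2--face not in $P'$, all of its 3--simplices can be collapsed away, following a maximal tree in the dual graph. This removes no simplex of $P'$. The lowest piece has such a face in the part of $P$ being replaced. Each other piece acquires one, in its attaching annulus or cone, when the pieces below it have been removed. So all the 3--simplices can be removed.
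\end{proof}

\subsection{Adding new disks}

\begin{lemma}\label{collarlemma}
Suppose $V$ is obtained from $U$ by adding a collar $\partial U \times [0,1]$ and then $2$--handles. Let $\Sigma$ be the union of the cores of some of these handles with a surface in the collar. Suppose that this surface, read downward from the attaching circles, is the trace of a sequence of isotopies, crossing changes, band moves, and deaths of split unknots. Then $U \cup \Sigma$ is basal.
\end{lemma}

\begin{proof}
Let $U_s = U \cup \partial U \times [0,s]$. Certainly $U_1 \cup \Sigma$ is basal. Write the isotopies as sequences of moves across triangles. Then $\Sigma$ is vertical in the collar, except for horizontal disks $\Delta \times s$ at distinct levels. For a crossing change, $\Delta$ is pierced by one vertical strand. In every case $\partial \Delta$ contains an arc $e$ from which $\Sigma$ continues upward and not downward.

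Collapsing vertically gives
$$U_{s+\epsilon} \cup \Sigma \ \searrow\ U_{s-\epsilon} \cup \Sigma \cup (\Delta \times [s-\epsilon,s]).$$
The last 3--cell has the free face $e \times [s-\epsilon,s]$, from which its 3--simplices can be removed. By Lemma~\ref{pllemma}, if $U_{s+\epsilon} \cup \Sigma$ is basal, then so is $U_{s-\epsilon} \cup \Sigma$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{disklemma}
Let $P$ be a basal configuration, and let $\gamma_1, \ldots, \gamma_n$ be disjoint Whitney or accessory circles in $P$ that are null-homotopic in $V$. There is a connected submanifold $U$ containing $P$ in its interior, with $\pi_1(U) \to \pi$ onto, and there are disks $e_j$ outside $U$, with $\partial e_j \subset \partial U$ homotopic in $U$ to $\gamma_j$, having the following property.

Let $\alpha_j$ be any singular annuli in $U$ from $\gamma_j$ to $\partial e_j$ which leave $P$ along normal collars and are otherwise transverse to $P$. Then a homotopy supported away from $P$ changes the $\alpha_j \cup e_j$ into generically immersed disks $\delta_j$ such that $P \cup \bigcup \delta_j$ is basal. Local kinks of either sign may be added to the $\delta_j$.
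\end{lemma}

\begin{proof}
Consider the union of a regular neighborhood of $P$ with the 0-- and 1--handles of Definition~\ref{basaldef}. Each $\gamma_j$ changes sheets at a double point through which it passes once, and through which no other $\gamma_i$ passes. Hence the fundamental group of this union is a free product $\Gamma * F(x_1, \ldots, x_n)$, with $x_j$ represented by $\gamma_j$. The 2--handles give relators $r_i(x)$. The union has a 2--dimensional spine, so its boundary carries the fundamental group. Thus a handle slide can multiply one relator by any conjugate of another or of its inverse.

Introduce 1--handles $y_j$, with cancelling 2--handles $h_j$ having relators $x_jy_j^{-1}$. Let $U$ be the previous union together with the new 1--handles. Slide the old 2--handles over the $h_j$ so that their relators become $r_i(y)$. These present $\pi$ as a quotient of $\Gamma * F(y_1, \ldots, y_n)$, with $y_j$ corresponding to $\gamma_j$. So $y_j$ is a product of conjugates of the $r_i(y)^{\pm 1}$. Slide $h_j$ over the old handles until its relator is $x_j$, and let $e_j$ be its core.

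Now suppose the $\alpha_j$ are given. The manifold $U$ is a regular neighborhood of the union $P^+$ of $P$ and a graph, and we may assume that the annuli miss the graph. Let $U_0$ be a small derived neighborhood of $P^+$. It meets the annuli in their collars and in small normal disks to $P$. What remains of $\alpha_j$ is a singular planar surface in the product region between $\partial U_0$ and $\partial U$.

In each planar surface choose arcs that join the end of the collar to the boundaries of the normal disks. Homotope neighborhoods of these arcs to disjoint bands in a level close to $\partial U_0$. The rest of the surfaces give a homotopy from the resulting band sums to the $\partial e_j$. We deform this to a sequence of isotopies and crossing changes, in which we may include kinks. This defines the disks $\delta_j$. By Lemma~\ref{collarlemma}, $U_0 \cup \bigcup \delta_j$ is basal. It collapses to $P^+ \cup \bigcup \delta_j$, and Lemma~\ref{pllemma} completes the proof.
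\end{proof}

If $\gamma_j$ is a Whitney circle, we can make $\delta_j$ a framed Whitney disk. Indeed, $V$ is spin, so the parity of the framing obstruction depends only on the collar. It changes when the collar is twisted once about a sheet. Choose the collar so that the obstruction is even, and remove the obstruction with kinks.

\section{Constructing basal gropes}\label{secgropes}

A {\it stack} is a configuration $Y$ consisting of closed {\it base} surfaces $Y_1, \ldots, Y_k$ and further surfaces, each with one boundary component attached to earlier ones. We require that each surface remain connected when the curves along which others are attached to it are deleted. A union $B$ of framed spheres $B_1, \ldots, B_k$ is {\it dual} to $Y$ if:
\begin{itemize}
\item $B \cap Y$ consists of one transverse point of $B_i \cap Y_i$ for each $i$;
\item $\lambda(B_i,B_j) = 0$ for all $i$ and $j$;
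\item there are maps $s_i \co S^2 \to Y$ with $\lambda(s_i,B_j) = \delta_{ij}$.
\end{itemize}
In this situation any other surface can be {\it cleared from $Y$}: push its intersections with $Y$ down to the base, and remove them by summing with parallel copies of the $B_i$.

The following is a basal version of the geometric Casson lemma; compare~\cite[Lemma 5.1]{PRT}.

\begin{lemma}\label{cassonlemma}
Let $Y \cup X \cup B$ be a basal configuration, where $X$ is a union of spheres or disks and $B$ is a union of spheres. Assume that $Y$ is empty, or that $Y$ is a stack to which $B$ is dual and which meets $X$ only in $\partial X$. Suppose that some of the points of $X \cap B$ are arranged in algebraically cancelling pairs. Then these points can be removed by regular homotopies of $X$ and $B$, supported away from $Y$, so that no new points of $X \cap B$ appear and the configuration remains basal.
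\end{lemma}

\begin{proof}
Choose disjoint Whitney circles for the pairs. They are null-homotopic in $V$, so Lemma~\ref{disklemma} applies. Choose the collars to have the correct parity, and clear the singular annuli from $Y$, which takes place in $U$. We obtain framed Whitney disks $w$, disjoint from $Y$, with $Y \cup X \cup B \cup w$ basal.

Remove the double points of $w$ by pushing down across the Whitney arcs in $X$. Next, push each sheet of $X$ that meets $w$ down across an arc in $X$, and each sheet of $B$ that meets $w$ down across an arc in $B$. The disks $w$ are now disjointly embedded, with interiors meeting nothing, and we perform the Whitney moves. Only (M1) and (M3) have been used, so Lemma~\ref{movelemma} applies.
\end{proof}

\begin{prop}\label{growprop}
Let $B$ be dual to a stack $Y$, with $Y \cup B$ basal. Let $\gamma_1, \ldots, \gamma_n$ be disjoint Whitney or accessory circles, null-homotopic in $V$, lying on spheres or disks of $Y$ to which nothing is attached. Let $h \ge 0$. After a regular homotopy of $B$ supported away from $Y$, the $\gamma_j$ bound a proper family $G$ of capped gropes of height $h$, such that $G$ meets $Y \cup B$ only in the $\gamma_j$, and $Y \cup G \cup B$ is basal. The gropes on Whitney circles induce the Whitney framing.
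\end{prop}

\begin{proof}
Let $h = 0$, and apply Lemma~\ref{disklemma}. Since $\pi_1(U) \to \pi$ is onto, we can add any $\zz[\pi]$--linear combination of the spheres $s_i$ to the annuli. Do this so that $\lambda(\alpha_j \cup e_j, B_i) = 0$ for all $i$ and $j$. Then clear the annuli from $Y$. This does not change these intersection numbers, because $\lambda$ vanishes on $B$. Lemma~\ref{disklemma} now gives disks with interiors disjoint from $Y$, and Lemma~\ref{cassonlemma} makes them disjoint from $B$.

Suppose that the gropes of height $h$ have been constructed. At each double point of their caps, push one sheet down to the bottom surface of the grope containing the other sheet. (If $h = 0$, there is nothing to push.) Remove each resulting intersection with a bottom surface by summing with a capped Clifford torus, as in (M4c), using a smaller 3--sphere each time. The old caps have become disjointly embedded surfaces, which form stage $h+1$. All the bodies are disjoint from $B$.

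Each new cap meets $Y$ once and meets nothing else. Clear these caps from $Y$, using (M1) and (M4a). The arcs used avoid the $\gamma_j$, and the parallel copies of $B$ avoid the bodies, so the family is proper. The new caps meet $B$ only within those parallel copies. Hence their intersections with $B$ cancel algebraically. The union of $Y$ and the bodies is a stack to which $B$ is dual, so Lemma~\ref{cassonlemma} removes these intersections. The configuration is basal throughout, by Lemma~\ref{movelemma}.
\end{proof}

\section{Making the gropes $\pi_1$--null}\label{seclabels}

\begin{prop}\label{labelprop}
Let a basal configuration $P$ contain a proper family $G$ of capped gropes of height three, which meets the rest of $P$ only along $\partial G$. Fix a lift of each grope to the universal cover. Then $G$ can be replaced, within any given neighborhood, by a proper family of height at least two with the same bottom stages, so that $P$ remains basal, distinct caps have disjoint interiors, and every double point has label $1$.
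\end{prop}

The proof uses only (M1), (M3) and (M4b), so Lemma~\ref{movelemma} will keep $P$ basal. We first describe three operations.

\vskip.05in
\noindent{\bf Contraction.} Let $\mathcal S$ be a set of top stage surfaces. Consider a double point of sheets $X_1$ and $X_2$ lying in caps attached to surfaces $S_1, S_2 \in \mathcal S$. We can treat it in one of two ways.
\begin{itemize}
\item A {\it single push} moves $X_1$ down into $S_2$. The cap containing $X_1$ then meets $S_2$ twice.
\item A {\it double push} continues by pushing these two sheets of $S_2$ down into $S_1$. The result is four double points of $S_1$ and $S_2$.
\end{itemize}
In both cases the new points have the label of the old one. After every such double point has been treated, the caps on $\mathcal S$ are embedded and have disjoint interiors.

Now take each dual pair $c, c'$ of caps on $\mathcal S$. Sum every sheet $X$ that meets $c$ with the transverse sphere made from $c'$, as in (M4b). This is permitted, since $X \not\subset c'$. Then surger along $c$ and discard $c'$. The surfaces in $\mathcal S$ become immersed disks, which are the new caps. The only new double points are between a sheet $X$ that met $c$ and a sheet $X'$ that met $c'$, and they have label
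\begin{equation}\label{labeleq}
\ell(X,X') = \ell(c,X)^{-1}\, \ell(c',X').
\end{equation}

For the other two operations, let $\phi$ be a homomorphism to $\zz$ from a subgroup of $\pi$ containing all the labels. The {\it spread} of the family is the maximum of $|\phi|$ on the labels. On each bottom stage, call one curve of each dual pair positive and the other negative. We allow the gropes attached to the positive curves to have a height $a$, and those attached to the negative curves to have a height $b$, with $a \ne b$. Initially $a = b = 2$.

\vskip.05in
\noindent{\bf Raising.} {\it A proper family with heights $a, b \ge 2$ and spread at most $r$ can be changed to one with heights $(a,\, a+b-1)$ and spread at most $4r$.}

Contract the top stage on the negative side, using double pushes only. The sheets $X$ and $X'$ in~(\ref{labeleq}) then lie in positive caps. So the new negative caps are disjoint from the positive ones. Double points of negative caps have $|\phi| \le r$, and double points of positive caps have $|\phi| \le 2r$.

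At each double point of negative caps, push one sheet down to the lowest negative surface beneath the other sheet. Remove the resulting intersections by summing with transverse gropes made from the positive side, as in (M4b). The negative caps become embedded surfaces, and they miss all the other bodies and all the caps. The negative side now has height $(b-1)+a$.

Each new cap lifts to a parallel copy of $g\widetilde c$, where $c$ is a positive cap and $|\phi(g)| \le r$. The positive caps themselves have this form, with $g = 1$. So every label has the form $g\,u\,(g')^{-1}$, where $u$ is the label of a double point of positive caps. The spread is at most $r + 2r + r$. The roles of the two sides can of course be exchanged.

\vskip.05in
\noindent{\bf Halving.} {\it A proper family with heights $a, b \ge 2$ and spread at most $r$ can be changed to one with heights $(a-1,\, b-1)$ and spread at most $r/2$.}

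Contract all the top stage surfaces. Use a double push at each double point with $|\phi| \le r/2$. At each other double point, order the sheets so that $\phi(\ell(X_1,X_2)) > r/2$, and use a single push. Then every sheet $X$ that meets a cap $c$ satisfies
$$r/2 < \phi(\ell(c,X)) \le r.$$
By~(\ref{labeleq}), the double points created by the sums have $|\phi| < r/2$.

\begin{proof}[Proof of Proposition~\ref{labelprop}]
Fix $\phi$, and choose $m$ such that $2^m$ exceeds the spread. Raise the two sides alternately, $n$ times in all. The numbers $a-1$ and $b-1$ follow the Fibonacci recursion, so both are now at least the Fibonacci number $F_{n+1}$. The spread is less than $2^{2n+m}$. Choose $n$ with $F_{n+1} > 2n+m$, and halve $2n+m$ times. The result has $a, b \ge 2$ and spread less than one. The new labels are words in the old ones, so they all lie in $\ker \phi$.

Let $\pi = \pi^0 \supset \pi^1 \supset \cdots \supset \pi^l = 1$ be a normal series with torsion-free abelian quotients. Suppose the labels lie in $\pi^i$. There are finitely many, so they generate a free abelian subgroup of $\pi^i/\pi^{i+1}$ of finite rank. If this rank is positive, apply the previous paragraph with a nonzero homomorphism from that subgroup to $\zz$. This lowers the rank. By induction on the rank and then on $i$, we can make every label equal to $1$.

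Further contractions keep the labels trivial. Contract the taller side until $a = b$. Finally, contract the top stage surfaces one at a time, using double pushes. Each surface becomes a cap that meets only itself, and the other new double points involve only caps of surfaces not yet contracted. At the end, distinct caps have disjoint interiors, and the height is $a \ge 2$.
\end{proof}

\section{Proof of Theorem~\ref{embedthm}}\label{secembed}

Everything so far has been smooth. The topological input is the following form of Freedman's disk embedding theorem, a special case of~\cite[Theorem 3.4]{ChP}.

\begin{theorem}[Cha-Powell]\label{cpthm}
Let $G$ be a capped grope of height at least two, properly immersed in a $4$--manifold $Z$, with bottom stage $G^1$ and neighborhood $\nu G$. If the image of $\pi_1(\nu G \setminus G^1) \to \pi_1(Z \setminus G^1)$ is a good group, for instance a cyclic group, then the framed boundary of $G$ bounds a flat embedded disk in $Z$.
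\end{theorem}

Stages of genus zero cause no difficulty here, since they can be given small unknotted handles with embedded caps.

\begin{proof}[Proof of Theorem~\ref{embedthm}]
Write $A = \bigcup A_i$ and $B = \bigcup B_i$. By Lemma~\ref{cassonlemma}, with $Y$ empty, we may assume that $A \cap B$ consists of one point of $A_i \cap B_i$ for each $i$. Then $B$ is dual to the stack $A$.

The spheres are framed and $\pi$ is torsion-free, so $\lambda(A_i,A_i) = 0$ implies that the self-intersection number $\mu(A_i)$ vanishes. Thus all the double points of $A$ are paired by disjoint Whitney circles that are null-homotopic in $V$. Proposition~\ref{growprop} attaches a proper family $G = \bigcup G_j$ of capped gropes of height three to these circles.

Apply (M2) along one arc of each Whitney circle. The $A_i$ become disjointly embedded closed surfaces $\Sigma_i$, and surgery on the curves $\partial G_j$ turns each $\Sigma_i$ into a sphere. The Whitney framing of $\partial G_j$ is its framing in $\Sigma = \bigcup \Sigma_i$. Each $\Sigma_i$ lifts to the universal cover, where it is homologous to a lift of $A_i$. Fix these lifts and extend them over the gropes.

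By Proposition~\ref{labelprop}, we may assume that distinct caps of $G$ have disjoint interiors and that all labels are $1$. The spheres $B$ are dual to the stack $\Sigma \cup G$, and $\Sigma \cup G \cup B$ is basal. Choose disjoint accessory circles in the caps, one for each double point. They are null-homotopic in $V$, because the labels are trivial. Proposition~\ref{growprop} attaches a second family $G'$ of capped gropes of height three to them. Extend the chosen lifts over $G'$, and apply Proposition~\ref{labelprop} to $G'$.

Let $N$ be a regular neighborhood of $Q = \Sigma \cup G \cup G'$. Since $Q \cup B$ is basal, so is $Q$, and this gives (2). Every double point of $Q$ has label $1$, so the inclusion of $Q$ lifts to the universal cover, and this gives (1).

Let $Q_j$ be the union of $G_j$ with the gropes of $G'$ attached to it. The $Q_j$ are disjoint from one another and from $B$. Remove a thin tubular neighborhood of $\Sigma$, and choose disjoint neighborhoods $Z_j$ of the $Q_j$ in what remains of the interior of $N$, all missing $B$.

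The space $\nu G_j \setminus G_j^1$ has the homotopy type of $G_j^1 \times S^1$ with the upper stages attached along a symplectic basis of a section. Its fundamental group is therefore generated by one meridian of $G_j^1$ together with conjugates of the accessory circles. These circles bound capped gropes in $Z_j \setminus G_j^1$, and so are null-homotopic there. Hence the image in $\pi_1(Z_j \setminus G_j^1)$ is cyclic, and Theorem~\ref{cpthm} provides a flat disk in $Z_j$ with the same framed boundary as $G_j$.

Surger $\Sigma$ along these disks. We obtain disjoint locally flat spheres $A_i'$ in the interior of $N$, to which the $B_i$ are geometrically dual. A lift of $A_i'$ is homologous to a lift of $A_i$, so the two spheres are homotopic by the Hurewicz theorem. In particular $A_i'$ has self-intersection zero, and its normal bundle~\cite[Section 9.3]{FQ} is trivial. This gives (3).
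\end{proof}

\end{document}
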